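\documentclass[12pt, a4paper]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mf}{\mathfrak}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title[Einstein manifolds and extended Poincar\'e algebras]
{Einstein manifolds and extended Poincar\'e algebras of arbitrary signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alekseevsky and Lavrov associated an Einstein homogeneous space with an extended Poincar\'e algebra $\mf{so}(V)+V+W$, where $V=\R^{p,q}$, $p\equiv 3\pmod 4$, and $W$ is an irreducible $\Cl^0(V)$-module. Lavrov then treated reducible modules in the same signatures. We prove that for every signature with $p+q\geq 3$ and every $\Cl^0(V)$-module $W$, this homogeneous space has an invariant Riemannian Einstein metric if and only if the bracket $\wedge^2W\to V$ is nondegenerate. The metric is explicit, and we classify the resulting manifolds up to isometry. The existence criterion also holds for brackets with values in $\wedge^kV$, $2k<p+q$. Finally, we give a necessary and sufficient condition for an arbitrary $\mf{so}(V)$-module $W$.
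\end{abstract}

\maketitle

\section{Introduction}

A metric $g$ is \textit{Einstein} if $\Ric_g=\lambda g$ for a constant $\lambda$ (see \cite{Bes}). For Riemannian homogeneous spaces with $\lambda<0$ the questions of structure and uniqueness are settled. By a theorem of B\"ohm and Lafuente \cite{BL} such a space is a \textit{solvmanifold}, that is, a simply connected solvable Lie group with a left-invariant metric. By the work of Heber and Lauret \cite{Heb, L} the group determines the metric up to isometry and scaling. Existence is more delicate. It is governed by the closedness of an orbit of a reductive group in a space of Lie brackets (see \cite{Heb, Nik, J}), and this condition has to be decided for each family of groups.

Several series of examples come from Clifford modules. Definite quadratic forms lead to the Damek--Ricci spaces \cite{DR}. For $V=\R^{p,q}$, a module $W$ over the even Clifford algebra $\Cl^0(V)$ and an $\mf{so}(V)$-equivariant map $\Pi:\wedge^2W\to V$ define an \textit{extended Poincar\'e algebra} $\mf{so}(V)+V+W$ (see \cite{AC}). After adjoining the grading derivation and dividing the corresponding group by the subgroup with Lie algebra $\mf{so}(p)+\mf{so}(q)$, one gets a homogeneous space $M(W,\Pi)$. Cort\'es \cite{C} obtained homogeneous quaternion-K\"ahler manifolds in this way for $p=3$.

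Alekseevsky and Lavrov \cite[Th.~5]{AL} proved that $M(W,\Pi)$ is Einstein when $p\equiv3\pmod4$, $W$ is irreducible and $\Pi\neq0$. Lavrov \cite{Lav} extended this to reducible $W$ and nondegenerate $\Pi$, again for $p\equiv3\pmod4$. He found the Einstein metrics in a family of invariant pseudo-Riemannian metrics and labelled them by four or eight integers.

In the present paper we remove the condition on $p$ and decide the existence question among all invariant Riemannian metrics. Let $p+q\geq3$.
\begin{enumerate}[(1)]
\item For every $\Cl^0(V)$-module $W$ and every $\Pi$, the space $M(W,\Pi)$ has an invariant Einstein metric if and only if $\Pi$ is nondegenerate. The metric is unique up to isometry and scaling, and in our normalization $\lambda=-p-q-\frac14\dim W$. The same criterion holds for the polyvector extensions $\Pi:\wedge^2W\to\wedge^kV$, $2k<p+q$, of \cite{ACDV}. For degenerate $\Pi$ the space is a Ricci soliton, and a different derivation gives an Einstein space (Theorem \ref{MainTheorem}). Lavrov's pseudo-Riemannian criterion also extends to all signatures (Corollary \ref{Pseudo}).

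\item For $k=1$ the Einstein spaces correspond to modules over the ungraded tensor product $\Cl(\R^{p,0})\otimes\Cl(\R^{q,0})$ (Theorem \ref{NormalForm}). We determine exactly which of them are isometric (Theorem \ref{Isometries} and Corollary \ref{List}). In particular, the unordered pair $\{p,q\}$ is an invariant. So if neither $p$ nor $q$ is congruent to $3$ modulo $4$, the spaces differ from all those of \cite{AL, Lav}.

\item If $W$ is an arbitrary $\mf{so}(V)$-module, nondegeneracy no longer suffices. We give a necessary and sufficient condition in terms of the dimensions of submodules of $W$. It is valid for any semisimple Lie algebra and any irreducible module in place of $\mf{so}(V)$ and $V$ (Theorem \ref{Criterion}).
\end{enumerate}

In \cite{AL, Lav} the bracket and the metric are related through the volume element of $\R^{p,0}$, and this is where $p\equiv3\pmod4$ is used. We start instead from any scalar product compatible with the Cartan decomposition. All components of $\Pi$ turn out to have the same positive factor in their polar decompositions, so one change of scalar product makes all of them complex structures.

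Some of the tools are known. The Ricci formula of Theorem \ref{Ricci} is an instance of the construction of Lafuente and Lauret \cite[Sec.~5]{LL}, and we include its short proof. Modules over a tensor product of two definite Clifford algebras, with symmetric rather than skew-symmetric generators, were used by Kogiso and Sato \cite{KS} to describe self-dual quadratic maps. The condition in (3) is an equivariant form of King's polystability \cite{K} for the Kronecker quiver, and its sufficiency is proved by the convexity method of Kempf and Ness \cite{KN}.

\section{Riemannian homogeneous space $M(W,\Pi)$}\label{Construction}

We describe the construction in the generality needed in Section \ref{General}. Modules are real and finite-dimensional. Scalar products and metrics are positive definite, except for the form on $\R^{p,q}$ and in Corollary \ref{Pseudo}. The transpose of an operator $X$ is denoted by $X^*$.

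Let $\mf l=\mf k+\mf q$ be a Cartan decomposition of a real semisimple Lie algebra. Let $W$, $Z$ be nonzero $\mf l$-modules, with $Z$ irreducible, and put $d:=\dim W$, $r:=\dim Z$. An equivariant map $\Pi:\wedge^2W\to Z$ defines a nilpotent Lie algebra $\mf n=W+Z$ in which $Z$ is central. We call $\Pi$ \textit{nondegenerate} if the submodule $W_0:=\{s\in W\mid\Pi(s,W)=0\}$ is zero. Let $D$ be the derivation of $\mf l+\mf n$ equal to $0$, $\frac12$, $1$ on $\mf l$, $W$, $Z$ respectively, and put
\begin{equation*}
\mf g=\R D+\mf l+\mf n=\mf k+\mf m,\qquad \mf m=\mf h+W+Z,\qquad \mf h=\R D+\mf q .
\end{equation*}
Let $G$ be the simply connected group with Lie algebra $\mf g$, let $K\subset L$ be its connected subgroups corresponding to $\mf k\subset\mf l$, and put $M(W,\Pi):=G/K$.

An Iwasawa decomposition $\mf l=\mf k+\mf a_0+\mf n_0$ gives a completely solvable subalgebra
\begin{equation*}
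\mf s=\mf a+\mf u,\qquad \mf a=\R D+\mf a_0,\qquad \mf u=\mf n_0+W+Z,
\end{equation*}
whose group $S$ acts simply transitively on $M(W,\Pi)$. The weights of $\mf a$ on $\mf u$ are nonzero and span $\mf a^*$, so $\mf u=[\mf s,\mf s]$ is the nilradical of $\mf s$.

A solvmanifold is a \textit{solvsoliton} if its Ricci operator is the sum of $\lambda\,\Id$ and a derivation. Every solvsoliton is a Ricci soliton. We use three known results.
\begin{enumerate}[(S1)]
\item Two completely solvable solvmanifolds are isometric if and only if their metric Lie algebras are isomorphic \cite{A, GW}.
\item Two solvsoliton metrics on the same group are isometric up to scaling \cite[Th.~5.1]{L}.
\item For a solvsoliton with $\lambda<0$, the orthogonal complement of the nilradical is abelian and acts by normal operators \cite[Th.~4.8]{L}.
\end{enumerate}
Since $S$ is solvable and not unimodular, all its left-invariant metrics have negative scalar curvature \cite[Th.~1.5, 3.1]{M}.

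A scalar product on an $\mf l$-module is \textit{adapted} if $\mf k$ acts by skew-symmetric and $\mf q$ by symmetric operators. One always exists: take the real part of a Hermitian product on the complexification which is invariant under the compact form $\mf k+i\mf q$. With respect to adapted scalar products, the transpose of an equivariant map is equivariant. If $g$ is adapted, then the adapted scalar products are exactly the forms $g(Q\,\cdot,\cdot)$ with $Q$ positive definite, symmetric and equivariant.

Given adapted scalar products on $W$ and $Z$ and a number $c>0$, we extend them to a scalar product $g$ on $\mf m$ by making $\mf h$, $W$, $Z$ orthogonal and setting
\begin{equation}\label{Metric}
g(y,y)=\frac1c\Big(\frac12\beta(y,y)+\tr\rho(y)^2\Big),\qquad y\in\mf h .
\end{equation}
Here $\rho(y)=\ad_y|_{\mf n}$ and $\beta$ is the Killing form of $\R D+\mf l$. We have $D\perp\mf q$, because $\mf l$ acts with zero trace on each eigenspace of $D$. The scalar product $g$ is $\mathrm{Ad}_K$-invariant and defines a $G$-invariant metric $g_M$. Define skew-symmetric operators $J_z$ on $W$ by
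\begin{equation*}
g(J_zs,t)=g(\Pi(s,t),z),\qquad s,t\in W,\ z\in Z .
\end{equation*}

For the rest of this section we consider the \textit{Clifford case}:
\begin{equation}\label{CliffordCase}
\begin{gathered}
V=\R^{p,q},\quad n=p+q\geq3,\quad \mf l=\mf{so}(V),\quad Z=\wedge^kV,\quad 1\leq k<n/2,\\
W \text{ is a } \Cl^0(V)\text{-module}.
\end{gathered}
\end{equation}
Let $e_1,\dots,e_n$ be an orthonormal basis of $V$, with $\eps_a:=\langle e_a,e_a\rangle$ equal to $1$ for $a\leq p$ and to $-1$ for $a>p$. The first $p$ vectors span $E$, the others span $E'$, and $\mf k=\wedge^2E+\wedge^2E'$, $\mf q=E\wedge E'$. We follow the sign conventions of \cite{AL}. Thus $e_a^2=-\eps_a$ in $\Cl(V)$, and for $a\neq b$ the bivector $e_a\wedge e_b$ acts on $V$ by $v\mapsto\langle e_b,v\rangle e_a-\langle e_a,v\rangle e_b$ and on $W$ by $-\frac12e_ae_b$.

On $Z$ we fix the adapted scalar product in which the monomials $e_I$, where $I\subset\{1,\dots,n\}$ and $|I|=k$, are orthonormal. We write $J_I:=J_{e_I}$, and $J_a:=J_{e_a}$ if $k=1$.

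\begin{Theorem}\label{NormalForm}
In the Clifford case, for any $\Pi$ there is an adapted scalar product on $W$ such that:
\begin{enumerate}[(i)]
\item $J_I^2=-P$ for all $I$, where $P$ is the orthogonal projection onto $W_1:=W_0^\perp$;
\item $\tr J_IJ_{I'}=0$ for $I\neq I'$;
\item if $k=1$ and $\Pi$ is nondegenerate, then $e_ae_b$ acts as $\eps_bJ_aJ_b$, and
\begin{equation}\label{Relations}
J_a^2=-\Id,\qquad J_aJ_b=-\eps_a\eps_bJ_bJ_a\quad(a\neq b).
\end{equation}
\end{enumerate}
Conversely, any skew-symmetric operators $J_1,\dots,J_n$ on a Euclidean space which satisfy \eqref{Relations} arise in this way.
\end{Theorem}
\noindent\textit{Proof:}
Start with any adapted scalar product $g$ on $W$. Fix $a\neq b$ and put $X=e_a\wedge e_b$, $\gamma=e_ae_b$, $\eta=-\eps_a\eps_b$. Then $\gamma^2=\eta$ and $\gamma^*=\eta\gamma$, so $\gamma$ is orthogonal. Equivariance of $\Pi$ under $X$ means that
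\begin{equation}\label{Equivariance}
J_{X^*z}=-\tfrac12\,(J_z\gamma+\eta\gamma J_z)\quad\text{for all }z\in Z.
\end{equation}
If $I$ contains both of $a,b$ or neither, then $X^*e_I=0$, and hence
\begin{equation}\label{Even}
J_I\gamma=-\eta\gamma J_I .
\end{equation}
Suppose that $I$ contains exactly one of $a,b$, and let $\hat I$ be obtained by replacing it with the other. Then $X^*e_I=\pm e_{\hat I}$ and $(X^*)^2e_I=\eta e_I$. Applying \eqref{Equivariance} twice gives $\eta J_I=\frac\eta2(J_I+\gamma J_I\gamma)$. Therefore
\begin{equation}\label{Odd}
J_I\gamma=\eta\gamma J_I,\qquad \pm J_{\hat I}=J_{X^*e_I}=-J_I\gamma .
\end{equation}

Since $\gamma$ is orthogonal, $J_{\hat I}J_{\hat I}^*=J_IJ_I^*$. Any two $k$-element sets are joined by a chain of such replacements, so
\begin{equation*}
R:=J_IJ_I^*=-J_I^2
\end{equation*}
does not depend on $I$. It follows that $R$ commutes with all $J_I$ and that $\ker R=\bigcap_I\ker J_I=W_0$. By \eqref{Even} and \eqref{Odd}, $R$ commutes with every $\gamma$, so it is equivariant. Put $Q=R^{1/2}+\Id-P$. The scalar product $g(Q\,\cdot,\cdot)$ is adapted and has the same $W_1$. Its operators are $Q^{-1}J_I$, with squares $-Q^{-2}R=-P$. This proves (i). From now on $g$ is this new scalar product, and \eqref{Equivariance}--\eqref{Odd} hold for it as well.

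Let $I\neq I'$. The symmetric difference of $I$ and $I'$ has at most $2k<n$ elements, so we can choose $a$ inside it and $b$ outside it. Then one of $I,I'$ satisfies \eqref{Even} and the other satisfies \eqref{Odd}. Hence $\gamma$ anticommutes with $J_IJ_{I'}$, which gives (ii).

In the situation of (iii) we have $X^*e_a=\eps_be_b$, so \eqref{Odd} reads $\eps_bJ_b=-J_a\gamma$. Thus $\gamma=\eps_bJ_aJ_b$, and $\gamma^*=\eta\gamma$ is the second relation in \eqref{Relations}.

Conversely, assume \eqref{Relations}. The operators $(s,t)\mapsto(J_at,\eps_aJ_as)$ on $W\oplus W$ anticommute and have squares $-\eps_a$. They define a $\Cl(V)$-module whose first summand is a $\Cl^0(V)$-module with $\gamma=\eps_bJ_aJ_b$. We have $\gamma^*=\eta\gamma$, so the scalar product is adapted. It remains to check \eqref{Equivariance} for the nondegenerate map $\Pi=\sum_ag(J_a\cdot,\cdot)e_a$. For $z=e_l$ with $l\neq a,b$ both sides vanish, because $J_l\gamma=\eps_a\eps_b\gamma J_l$. For $z=e_a$ both sides equal $\eps_bJ_b$. The case $z=e_b$ follows by exchanging $a$ and $b$.
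\hfill$\Box$

\medskip
In the Clifford case, $g_M$ will denote the metric defined by a scalar product from Theorem \ref{NormalForm} and by
\begin{equation}\label{Constant}
c=r+\frac{d_1}4,\qquad r=\binom nk,\qquad d_1:=\dim W_1 .
\end{equation}

Now let $k=1$ and let $\Pi$ be nondegenerate. The relations \eqref{Relations} are the defining relations of the ungraded tensor product
\begin{equation*}
\mathcal C_{p,q}:=\Cl(\R^{p,0})\otimes\Cl(\R^{q,0}).
\end{equation*}
Every $\mathcal C_{p,q}$-module has a scalar product for which the $J_a$ are skew-symmetric, by averaging over the finite group they generate. Any two such products $g$ and $g(Q\,\cdot,\cdot)$ are related by the module automorphism $Q^{1/2}$. So a nonzero $\mathcal C_{p,q}$-module $W$ determines a Riemannian manifold, which we denote by $M_{p,q}(W)$.

For this metric, $D$ and the bivectors $e_i\wedge e_j$, $i\leq p<j$, form an orthonormal basis of $\mf h$. Indeed, $\tr\rho(D)^2=n+\frac d4=c$. On $\mf l$ we have $\beta(y,y')=(n-2)\tr_V(yy')$, so for $y=e_i\wedge e_j$ the expression in parentheses in \eqref{Metric} is $(n-2)+2+\frac d4=c$. Distinct bivectors are orthogonal for the trace form of $V$. They are orthogonal for that of $W$ too, since $J_iJ_jJ_{i'}J_{j'}$ anticommutes with $J_i$ if $i\neq i'$ and with $J_j$ if $j\neq j'$.

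\begin{Theorem}\label{Isometries}
The manifolds $M_{p,q}(W)$ and $M_{\tilde p,\tilde q}(\tilde W)$ are isometric up to scaling if and only if there are a $g$-orthogonal isomorphism $\phi:V\to\tilde V$ and a linear isomorphism $\psi:W\to\tilde W$ such that
\begin{equation*}
\{\phi E,\phi E'\}=\{\tilde E,\tilde E'\},\qquad \psi J_v\psi^{-1}=\tilde J_{\phi v}\quad\text{for all }v\in V .
\end{equation*}
In this case they are isometric, and $\{p,q\}=\{\tilde p,\tilde q\}$.
\end{Theorem}
\noindent\textit{Proof:}
Suppose that $\phi$, $\psi$ exist. After composing $\psi$ with a module automorphism we may assume it orthogonal. Then $\psi\oplus\phi$ is an isometric isomorphism $\mf n\to\tilde{\mf n}$. The algebra $\R D+\mf l$ acts faithfully on $\mf n$, and a derivation of $\mf n$ is determined by its restriction to $W$, because $[W,W]=V$. The space $\mf k|_W$ is spanned by the products $J_uJ_v$ with $u\perp v$ both in $E$ or both in $E'$. The space $\mf q|_W$ is spanned by the products $J_uJ_v=J_vJ_u$ with $u\in E$, $v\in E'$. Hence $\psi\oplus\phi$ extends by conjugation to an isomorphism $\mf g\to\tilde{\mf g}$ which respects $D$, $\mf k$ and $\mf q$. It preserves \eqref{Metric}, so it induces an isometry.

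For the converse we first show that the line $\R D$ can be recovered from $\mf s$ and its scalar product, the latter known up to a factor. Since $g|_{\mf q}$ is proportional to $\beta$, we have $\mf a=\mf u^\perp=[\mf s,\mf s]^\perp$. Put $m=\min(p,q)$. We may take $D,e_1\wedge e_{p+1},\dots,e_m\wedge e_{p+m}$ as an orthonormal basis of $\mf a$. Let $x_0,\dots,x_m$ be the dual basis. The simple restricted roots of $\mf l$ are
\begin{equation*}
\alpha_i=x_i-x_{i+1}\quad(1\leq i<m),\qquad
\alpha_m=\begin{cases}x_m,&p\neq q,\\ x_{m-1}+x_m,&p=q .\end{cases}
\end{equation*}
There are none if $m=0$, and $m\geq2$ if $p=q$.

The centre of $\mf u$ is $D$-invariant. It meets $\mf n_0$ trivially because $\mf l$ is faithful on $V$, and it meets $W$ trivially because $\Pi$ is nondegenerate. So it is the highest weight space of $V$. Its weight is $\theta=x_0+x_1$, or $\theta=x_0$ if $m=0$. Next,
\begin{equation*}
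\mf u/[\mf u,\mf u]=\mf n_0/[\mf n_0,\mf n_0]\oplus W/\mf n_0W .
\end{equation*}
The weights of the first summand are the $\alpha_i$. The second summand is nonzero. Its weights have the form $\mu=\frac12(x_0\pm x_1\pm\dots\pm x_m)$, and $(\mu,\alpha_i)\leq0$ for all $i$ by the representation theory of $\mf{sl}_2$. Thus
\begin{align*}
\mu&=\tfrac12(x_0-x_1-\dots-x_m)&&\text{if }p\neq q,\\
\mu&=\tfrac12(x_0-x_1-\dots-x_{m-1}\pm x_m)&&\text{if }p=q.
\end{align*}

Form the graph whose vertices are $\theta$ and the weights of $\mf u/[\mf u,\mf u]$, two vertices being joined when they are not orthogonal. If $p\neq q$, it is the path $\theta,\alpha_1,\dots,\alpha_m,\mu$. If $p=q$, the distance from $\theta$ to $\alpha_i$ is $\min(i,m-1)$, and the distance to each $\mu$ is $m$. In both cases the $\alpha_i$ are the vertices that remain after deleting $\theta$ and the vertices farthest from it. Their common kernel in $\mf a$ is $\R D$, as required.

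If the two manifolds are isometric up to scaling, (S1) gives an isomorphism $\sigma:\mf s\to\tilde{\mf s}$ which multiplies the scalar product by a constant. By the above, $\sigma(D)\in\R\tilde D$, and comparison of eigenvalues gives $\sigma(D)=\tilde D$. Both vectors have length one, so $\sigma$ is orthogonal. It restricts to orthogonal maps $\psi:W\to\tilde W$ and $\phi:V\to\tilde V$ of the eigenspaces, and $\psi J_v\psi^{-1}=\tilde J_{\phi v}$. For $u\in E$, $v\in E'$ we have $J_{u+v}^2=-|u+v|^2\Id+2J_uJ_v$, where $J_uJ_v$ is invertible if $u,v\neq0$. Hence
\begin{equation*}
E\cup E'=\{v\in V\mid J_v^2=-|v|^2\Id\}.
\end{equation*}
So $\phi(E\cup E')=\tilde E\cup\tilde E'$, and therefore $\{\phi E,\phi E'\}=\{\tilde E,\tilde E'\}$.
\hfill$\Box$

\medskip
To make the classification explicit we use the table of Clifford algebras \cite[Ch.~I, \S4]{LM}. The algebra $\mathcal C_{p,q}$ is semisimple. Its centre is generated by $\omega=J_1\cdots J_p$ if $p$ is odd, together with $\omega'=J_{p+1}\cdots J_n$ if $q$ is odd. Here $\omega^2=-1$ for $p\equiv1$ and $\omega^2=1$ for $p\equiv3\pmod4$, and likewise for $\omega'$. So the number $\nu$ of irreducible modules is as follows.
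\begin{itemize}
\item If $p\equiv q\equiv3\pmod4$, then $\nu=4$. The modules are labelled by the signs of $\omega$ and $\omega'$.
\item If exactly one of $p,q$ is $3$ modulo $4$, or if $p\equiv q\equiv1\pmod4$, then $\nu=2$. The label is the sign of $\omega$ or $\omega'$ in the first case, and of $\omega\omega'$ in the second.
\item In all other cases $\nu=1$.
\end{itemize}
An element of $O(E)\times O(E')$ multiplies $\omega$, $\omega'$ by its two determinants, and for $p=q$ the exchange of $E$ and $E'$ exchanges $\omega$ and $\omega'$. In particular, the $\nu$ simple ideals of $\mathcal C_{p,q}$ are isomorphic matrix algebras over one division algebra $\mathbb F$. We have $\mathbb F=\mathbb C$ if $p$ or $q$ is $1$ modulo $4$. Otherwise $\mathbb F=\mathbb H$ if exactly one of $p,q$ is $2$, $3$ or $4$ modulo $8$, and $\mathbb F=\R$ in the remaining cases. As $\dim\mathcal C_{p,q}=2^n$, every irreducible module has dimension $\delta=(2^n\dim_\R\mathbb F/\nu)^{1/2}$. Recording the multiplicities of the irreducible modules in $W$, we obtain the following statement.

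\begin{Corollary}\label{List}
For fixed $\{p,q\}$ the isometry classes of the spaces $M_{p,q}(W)$ are in bijection with:
\begin{enumerate}[(i)]
\item positive integers, if $\nu=1$;
\item nonzero unordered pairs of non-negative integers, if $\nu=2$;
\item nonzero $2\times2$ matrices of non-negative integers, up to permutations of rows and of columns, and also up to transposition when $p=q$, if $\nu=4$.
\end{enumerate}
If $\ell$ is the sum of these integers, then $M_{p,q}(W)$ has dimension $(p+1)(q+1)+\ell\delta$ and rank $\dim\mf a=1+\min(p,q)$.
\end{Corollary}

\section{The metric $g_M$ is Einstein for nondegenerate $\Pi$}

\subsection{Computation of Ricci curvature}
In this subsection $\mf l$, $W$, $Z$, the adapted scalar products and $c$ are arbitrary. For an orthonormal basis $(z_a)$ of $Z$ put
\begin{equation*}
T:=-\sum_{a=1}^rJ_{z_a}^2 .
\end{equation*}

\begin{Theorem}\label{Ricci}
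Let $h=c\,\tr\rho(D)/\tr\rho(D)^2$. For $x=y+s+z$ with $y\in\mf h$, $s\in W$, $z\in Z$, the Ricci tensor of $g_M$ is
\begin{equation}\label{RicciFormula}
\Ric(x,x)=-c\,g(y,y)-\tfrac12g(Ts,s)-\tfrac14\tr J_z^2-h\,g\big(D(s+z),s+z\big).
\end{equation}
This remains true if, in the definition of $\mf g$ and $g_M$, the derivation $D$ is replaced by any nonzero symmetric derivation of $\mf n$ which preserves $W$ and $Z$ and commutes with $\mf l$.
\end{Theorem}
\noindent\textit{Proof:}
Let $(w_i)$ be an orthonormal basis of $\mf m$ and let $\beta_{\mf g}$ be the Killing form of $\mf g$. Define $H\in\mf m$ by $g(H,x)=\tr\ad_x$. According to \cite[Cor.~7.38]{Bes},
\begin{equation}\label{Besse}
\begin{split}
\Ric(x,x)={}&-\frac12\sum_i|[x,w_i]_{\mf m}|^2-\frac12\beta_{\mf g}(x,x)\\
&+\frac14\sum_{i,j}g([w_i,w_j]_{\mf m},x)^2-g([H,x]_{\mf m},x).
\end{split}
\end{equation}
The form $\tr\ad_x$ vanishes on $\mf q+\mf n$, so $H=hD$ by \eqref{Metric}. Put $u=s+z$ and let $(y_i)$ be an orthonormal basis of $\mf h$. We have $[\mf h,\mf h]\subset\mf k$. The operators $\rho(y)$, $y\in\mf h$, are symmetric and preserve $W$ and $Z$, while $\ad_u$ maps $W$ to $Z$ and $Z$ to $0$. Also, the nilpotent ideal $\mf n$ lies in the kernel of $\beta_{\mf g}$. Therefore
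\begin{align*}
\sum_i|[x,w_i]_{\mf m}|^2&=\sum_i|\rho(y_i)u|^2+\tr\rho(y)^2+g(Ts,s),\\
\beta_{\mf g}(x,x)&=\beta(y,y)+\tr\rho(y)^2,\\
\sum_{i,j}g([w_i,w_j]_{\mf m},x)^2&=2\sum_i|\rho(y_i)u|^2-\tr J_z^2 .
\end{align*}
After substitution in \eqref{Besse} the sums $\sum_i|\rho(y_i)u|^2$ cancel. The terms containing $y$ add up to $-c\,g(y,y)$ by \eqref{Metric}.
\hfill$\Box$

\medskip
For the original $D$ and $c=r+\frac d4$ we have $h=r+\frac d2$. Since $-\frac r2-\frac h2=\frac d4-h=-c$, we get the following.

\begin{Corollary}\label{Sufficient}
If $T=r\,\Id$ and $\tr J_z^2=-d\,g(z,z)$ for all $z\in Z$, then the metric $g_M$ with $c=r+\frac d4$ is Einstein, with $\lambda=-c$.
\end{Corollary}

\subsection{Solution of the Einstein equation}
We return to the Clifford case \eqref{CliffordCase} and to the metric given by Theorem \ref{NormalForm} and \eqref{Constant}.

\begin{Theorem}\label{MainTheorem}
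Let $V=\R^{p,q}$ and $1\leq k<\frac{p+q}2$. Let $W\neq0$ be any $\Cl^0(V)$-module and $\Pi:\wedge^2W\to\wedge^kV$ any $\mf{so}(V)$-equivariant map. Then $g_M$ is a solvsoliton, and the following holds.
\begin{enumerate}[(i)]
\item If $\Pi$ is nondegenerate, then $g_M$ is Einstein with
\begin{equation*}
\lambda=-\binom{p+q}k-\frac14\dim W .
\end{equation*}
Every $S$-invariant Einstein metric on $M(W,\Pi)$, in particular every $G$-invariant one, is isometric to a multiple of $g_M$.
\item If $\Pi$ is degenerate, then $M(W,\Pi)$ has no $S$-invariant Einstein metric, and hence no $G$-invariant one.
\item If the eigenvalue $\frac12$ of $D$ on $W_0$ is replaced by $\frac{4r+d_1}{4r+2d_1}$, then for every $\Pi$ the resulting homogeneous space is Einstein, with $\lambda=-r-\frac{d_1}4$.
\end{enumerate}
\end{Theorem}
\noindent\textit{Proof:}
By Theorem \ref{NormalForm} we have $T=rP$ and $\tr J_z^2=-d_1g(z,z)$. Put $h_1=r+\frac{d_1}2$ and define an endomorphism $\Phi$ of $\mf g$ by
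\begin{equation*}
\Phi|_{\R D+\mf l}=0,\qquad\Phi|_{W_0}=c\,\Id,\qquad\Phi|_{W_1}=\tfrac12h_1\Id,\qquad\Phi|_Z=h_1\Id .
\end{equation*}
It is a derivation, because $W_0$ and $W_1$ are submodules and $W_0$ is central in $\mf n$. Since $c-\frac r2=\frac12h_1$ and $c+\frac{d_1}4=h_1$, formula \eqref{RicciFormula} says that the Ricci operator is
\begin{equation}\label{Soliton}
-c\,\Id+(\Phi-h\ad_D).
\end{equation}
The projection $\mf s\to\mf m$, which identifies the tangent spaces of $S$ and $G/K$, is the identity on $\mf n$ and maps $\mf a+\mf n_0$ onto $\mf h$. So \eqref{Soliton} is also the Ricci operator on $\mf s$. As $\Phi-h\ad_D$ is a derivation of $\mf s$, the metric $g_M$ is a solvsoliton. A left-invariant Einstein metric on $S$ is a solvsoliton too. By (S2), if one exists, it is isometric to a multiple of $g_M$.

If $W_0=0$, then $g_M$ is Einstein by Corollary \ref{Sufficient}. This proves (i).

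Let $W_0\neq0$. If $g_M$ were Einstein, its constant would be $-c$, as one sees on $\mf h$. Then $\Phi=h\ad_D$, which gives $h=h_1$ on $Z$ and $h=2c$ on $W_0$. But $2c-h_1=r\neq0$. This proves (ii).

The derivation in (iii) is $\Phi/h_1$, and \eqref{Soliton} holds for it by the last statement of Theorem \ref{Ricci}. With $d_0=\dim W_0$ we have
\begin{equation*}
\tr\Phi=h_1^2+c\,d_0,\qquad \tr\Phi^2=c\,h_1^2+c^2d_0=c\tr\Phi .
\end{equation*}
Hence $h=h_1$, and \eqref{Soliton} equals $-c\,\Id$.
\hfill$\Box$

\begin{Corollary}\label{Pseudo}
Let $\Pi$ be nondegenerate. In the definition of $g_M$, replace the scalar product on $W$ by any nondegenerate symmetric form for which $\mf k$ is skew-symmetric and $\mf q$ is symmetric. The resulting pseudo-Riemannian metric is Einstein if and only if the operators defined by this form satisfy $J_I^2=-\Id$ for one, and then for every, $I$.
\end{Corollary}
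\noindent\textit{Proof:}
Both sides of \eqref{RicciFormula} are rational functions on the vector space of symmetric forms with the stated invariance. They agree on the open cone of positive definite forms, hence at every nondegenerate form. The proofs that $J_I^2$ is independent of $I$ and that $\tr J_IJ_{I'}=0$ for $I\neq I'$ did not use positivity. So the Ricci operator is $-c\,\Id$ on $\mf h$ and $\frac r2J_I^2-\frac h2\Id$ on $W$, where $h=r+\frac d2$. The latter equals $-c\,\Id$ exactly when $J_I^2=-\Id$. In that case the Ricci operator on $Z$ is $(\frac d4-h)\Id=-c\,\Id$.
\hfill$\Box$

\medskip
For $k=1$ one may, for instance, reverse the sign of $g$ on any $\mathcal C_{p,q}$-submodule of $W$. For $k=1$ and $p\equiv3\pmod4$, Corollary \ref{Pseudo} recovers the criterion of \cite{Lav}.

\begin{Remark}\upshape
Let $p\equiv3\pmod4$ and $k=1$, let $W$ be irreducible over $\Cl^0(V)$, and let $\Pi\neq0$. Then $\Pi$ is nondegenerate. By \cite[Th.~1]{AL} the scalar product used there is adapted, with $J_a=\pm e_1\cdots e_pe_a$ and $J_a^2=-\Id$. So $g_M$ is the metric of \cite{AL}, and Theorem \ref{MainTheorem}(i) contains \cite[Th.~5]{AL}.

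Two other known series occur among the spaces $M_{p,q}(W)$. For $q=0$ the relations \eqref{Relations} define the Damek--Ricci spaces. For $p=1$ the operator $J_1$ is an $\mf l$-invariant complex structure, and one gets the quasi-symmetric Siegel domains over the Lorentz cone \cite{S}, whose Bergman metrics are Einstein.
\end{Remark}

\begin{Remark}\upshape
The space $M_{p,q}(W)$ is not symmetric if $m=\min(p,q)\notin\{0,1,3,7\}$. Indeed, for a symmetric space the weights of $\mf a$ on $\mf u$ belong to a root system, by (S1). For $m\geq1$ take $\theta=x_0+x_1$ and a weight $\mu=\frac12(x_0+x_1\pm\dots\pm x_m)$ of $W$. Then $2(\theta,\mu)/(\mu,\mu)=8/(m+1)$ must be an integer.
\end{Remark}

\section{Einstein metrics for arbitrary modules}\label{General}

Let now $\mf l$, $W$, $Z$, $\Pi$ be as at the beginning of Section \ref{Construction}. For a submodule $A\subset W$ consider the submodule
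\begin{equation*}
A^\Pi:=\{t\in W\mid\Pi(A,t)=0\}.
\end{equation*}
We call $A$ \textit{tight} if $\dim A+\dim A^\Pi=d$.

\begin{Theorem}\label{Criterion}
Let $\mf l$ be a real semisimple Lie algebra, $W\neq0$ an $\mf l$-module, $Z$ an irreducible $\mf l$-module and $\Pi:\wedge^2W\to Z$ an equivariant map. The following are equivalent:
\begin{enumerate}[(a)]
\item $M(W,\Pi)$ has a $G$-invariant Einstein metric;
\item $M(W,\Pi)$ has an $S$-invariant Einstein metric;
\item $\dim A+\dim A^\Pi\leq\dim W$ for every submodule $A\subset W$, and every tight submodule has a tight complementary submodule.
\end{enumerate}
If they hold, the Einstein metric is unique up to isometry and scaling. It can be taken of the form $g_M$, with $\lambda=-\dim Z-\frac14\dim W$.
\end{Theorem}
\noindent\textit{Proof:}
The implication (a)$\Rightarrow$(b) is clear, and uniqueness follows from (S2).

\smallskip
(b)$\Rightarrow$(c). Let $g$ be an Einstein scalar product on $\mf s$, with constant $-c<0$. By (S3), $\mf u^\perp$ is abelian and acts by normal operators. Their eigenvalues are real, so they are symmetric. Since the weights on $\mf u$ are nonzero, every abelian complement of $\mf u$ is a Cartan subalgebra of $\mf s$. Cartan subalgebras of a real solvable Lie algebra are conjugate \cite[Ch.~VII, \S3, no.~4]{Bou}. After applying an automorphism we may thus assume that $\mf u^\perp=\mf a$. Then the eigenspaces $\mf a+\mf n_0$, $W$, $Z$ of $\ad_D$ are orthogonal.

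Define $J_z$ and $T$ by means of $g$, which is not assumed to be adapted. Let $(y_i)$ be an orthonormal basis of $\mf a+\mf n_0$ and put $\rho_i=\rho(y_i)$. Apply \eqref{Besse} to the group $S$, with trivial isotropy. Here $H=hD+H_0$ for some $h\in\R$ and $H_0\in\mf a_0$. On $W$ we obtain
\begin{equation}\label{OnW}
T=2c\,\Id-2\rho(H)+\sum_i[\rho_i,\rho_i^*],
\end{equation}
and the trace of the Einstein equation over $Z$ gives $\frac14\tr T=(h-c)r$. Put $\kappa=2c-h$. The trace of \eqref{OnW} is $\tr T=\kappa d$. If $\tr T=0$, then $h=2c$ and $h=c$, which is impossible. Hence $\kappa>0$.

Let $A$ be a submodule and $P_A$ the orthogonal projection of $W$ onto it. Write $\|X\|^2=\tr XX^*$ for operators on $W$. Since $\rho_i$ preserves $A$,
\begin{equation*}
\tr\big(P_A[\rho_i,\rho_i^*]\big)=\|P_A\rho_i\|^2-\|P_A\rho_iP_A\|^2\geq0 .
\end{equation*}
The trace of $H_0$ on $A$ is zero, so \eqref{OnW} gives $\tr(P_AT)\geq\kappa\dim A$. The same applies to $B=A^\Pi$. We have $P_BJ_zP_A=0$ for all $z$, and therefore
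\begin{equation*}
\begin{split}
\kappa\,(d-\dim A-\dim B)&\geq\sum_a\big(\|J_{z_a}\|^2-\|J_{z_a}P_A\|^2-\|P_BJ_{z_a}\|^2\big)\\
&=\sum_a\|(\Id-P_B)J_{z_a}(\Id-P_A)\|^2\geq0 .
\end{split}
\end{equation*}
This proves the inequality in (c).

If $A$ is tight, it also shows that $\Pi(A^\perp,B^\perp)=0$. Consider the set of pairs $(P_1,P_2)$ of linear projections of $W$ onto $A$ and onto $B$, respectively, such that
\begin{equation*}
\Pi(P_1s,t)+\Pi(s,P_2t)=\Pi(s,t)\quad\text{for all }s,t\in W .
\end{equation*}
It contains $(P_A,P_B)$ and is an $L$-invariant affine subspace of $\mathrm{End}(W)^2$. An invariant complement to its direction space meets it in a single point, which is fixed by $L$. For this point, $A'=\ker P_1$ and $B'=\ker P_2$ are submodules with $\Pi(A',B')=0$ and $\dim A'+\dim B'=d$. By the inequality already proved, $A'$ is a tight complement of $A$.

\smallskip
(c)$\Rightarrow$(a). We proceed in three steps.

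\textit{Step 1: decomposition.} Taking $A=W$ in (c) shows that $\Pi$ is nondegenerate and that $W$ is tight. We have $(A+A')^\Pi=A^\Pi\cap A'^\Pi$ and $(A\cap A')^\Pi\supset A^\Pi+A'^\Pi$. So the function $\chi(A)=\dim A+\dim A^\Pi$ satisfies
\begin{equation*}
\chi(A+A')+\chi(A\cap A')\geq\chi(A)+\chi(A').
\end{equation*}
Since $\chi\leq d$, sums and intersections of tight submodules are tight. If $A\subset A''$ are tight, then the intersection of $A''$ with a tight complement of $A$ is a tight complement of $A$ in $A''$. By induction, $W=\bigoplus_\alpha A_\alpha$, where the $A_\alpha$ are minimal nonzero tight submodules.

Put $B_\alpha=\big(\bigoplus_{\alpha'\neq\alpha}A_{\alpha'}\big)^\Pi$. Then $\dim B_\alpha=\dim A_\alpha=:l_\alpha$. By nondegeneracy, no nonzero $t\in B_\alpha$ satisfies $\Pi(A_\alpha,t)=0$. Hence the sum of the $B_\alpha$ is direct and equals $W$. Moreover, for nonzero submodules $A\subset A_\alpha$ and $B\subset B_\alpha$,
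\begin{equation}\label{Stable}
\Pi(A,B)=0\quad\Longrightarrow\quad\dim A+\dim B<l_\alpha .
\end{equation}
Indeed, $A^\Pi$ contains $B\oplus\bigoplus_{\alpha'\neq\alpha}B_{\alpha'}$, so (c) gives $\dim A+\dim B\leq l_\alpha$. In the case of equality $A$ is tight, so $A=A_\alpha$ and $B=0$.

\textit{Step 2: two scalar products.} Fix an adapted scalar product on $Z$. Let $(U_1,U_2)$ be either $(W,W)$ or one of the pairs $(A_\alpha,B_\alpha)$. For adapted scalar products $g_1$, $g_2$ on $U_1$, $U_2$ with orthonormal bases $(s_i)$, $(t_j)$, put
\begin{equation*}
f(g_1,g_2)=\sum_{i,j}|\Pi(s_i,t_j)|^2+\log\det g_1+\log\det g_2,
\end{equation*}
where the determinants are taken in fixed bases. Let $X_1$, $X_2$ be symmetric equivariant operators on $U_1$, $U_2$, and choose the bases so that $X_1s_i=\xi_is_i$ and $X_2t_j=\zeta_jt_j$. Along the curve $\tau\mapsto\big(g_1(e^{-\tau X_1}\cdot,\cdot),\,g_2(e^{-\tau X_2}\cdot,\cdot)\big)$ the function $f$ equals
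\begin{equation}\label{Convex}
\sum_{i,j}e^{\tau(\xi_i+\zeta_j)}|\Pi(s_i,t_j)|^2-\tau(\tr X_1+\tr X_2)+\mathrm{const}.
\end{equation}
This is convex in $\tau$, and any two pairs of adapted scalar products are joined by such a curve.

Define symmetric operators $T_1$, $T_2$ by
\begin{equation*}
g_1(T_1s,s)=\sum_j|\Pi(s,t_j)|^2,\qquad g_2(T_2t,t)=\sum_i|\Pi(s_i,t)|^2 .
\end{equation*}
They are equivariant: $T_1=\pi^*\pi$ for the equivariant map $\pi:U_1\to\mathrm{Hom}(U_2,Z)$ given by $\Pi$, and similarly for $T_2$. The derivative of \eqref{Convex} at $\tau=0$ is $\tr X_1(T_1-\Id)+\tr X_2(T_2-\Id)$. Thus
\begin{equation}\label{Minimum}
(g_1,g_2)\text{ minimizes }f\quad\Longleftrightarrow\quad T_1=\Id\text{ and }T_2=\Id .
\end{equation}

We claim that $f$ attains its minimum for $(U_1,U_2)=(A_\alpha,B_\alpha)$. Fix $(g_1,g_2)$ and regard the value of \eqref{Convex} at $\tau=1$ as a function of $(X_1,X_2)$. It does not change when a multiple of $(\Id,-\Id)$ is added, so we may impose $\tr X_1=\tr X_2$. The set where it does not exceed its value at the origin is closed and, by convexity, star-shaped. To see that this set is compact, it suffices to show that it contains no ray from the origin.

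Suppose that \eqref{Convex} is bounded above for $\tau\geq0$. Then $\Pi(s_i,t_j)=0$ whenever $\xi_i+\zeta_j>0$, and $\tr X_1+\tr X_2\geq0$. For $u\in\R$ let $A(u)$ be the span of the $s_i$ with $\xi_i>u$, and let $B(u)$ be the span of the $t_j$ with $\zeta_j>-u$. These are submodules with $\Pi(A(u),B(u))=0$, and
\begin{equation*}
\int_{\R}\big(\dim A(u)+\dim B(u)-l_\alpha\big)\,du=\tr X_1+\tr X_2\geq0 .
\end{equation*}
By \eqref{Stable} the integrand is non-positive, and it vanishes only when $(A(u),B(u))$ is $(A_\alpha,0)$ or $(0,B_\alpha)$. This must then happen for almost all $u$. So $X_1$ and $X_2$ are scalar and $\tr X_1+\tr X_2=0$. Together with $\tr X_1=\tr X_2$ this gives $X_1=X_2=0$, and the claim is proved.

Choose a minimizing pair for each $\alpha$. Let $g_1$ and $g_2$ be the orthogonal sums of these scalar products on $W=\bigoplus A_\alpha$ and on $W=\bigoplus B_\alpha$. Since $\Pi(A_\alpha,B_{\alpha'})=0$ for $\alpha\neq\alpha'$, we still have $T_1=\Id$ and $T_2=\Id$. By \eqref{Minimum}, $(g_1,g_2)$ minimizes $f$ for $(U_1,U_2)=(W,W)$.

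\textit{Step 3: one scalar product.} As $\Pi$ is skew-symmetric, $(g_2,g_1)$ minimizes $f$ as well. Write $g_2=g_1(e^{-X}\cdot,\cdot)$ with $X$ symmetric and equivariant. The curve with $(X_1,X_2)=(X,-X)$ joins $(g_1,g_2)$ to $(g_2,g_1)$. Its midpoint is $(g,g)$, where $g=g_1(e^{-X/2}\cdot,\cdot)$. By convexity $(g,g)$ is a minimum, so $T=T_1=\Id$ for $g$.

After multiplying the scalar product on $Z$ by $r$ we have $T=r\,\Id$. The quadratic form $-\tr J_z^2$ is represented by the symmetric equivariant operator $\Pi\Pi^*$ on $Z$, where $\Pi$ is viewed as a map $W\otimes W\to Z$. Since $Z$ is irreducible, this operator is scalar. Its trace is $\tr T=rd$, so $\tr J_z^2=-d\,g(z,z)$. Corollary \ref{Sufficient} now gives (a) and the value of $\lambda$.
\hfill$\Box$

\medskip
If $W$ is irreducible and $\Pi\neq0$, then the only submodules are $0$ and $W$, and both are tight.

\begin{Corollary}
If $W$ is any irreducible $\mf l$-module and $\Pi\neq0$, then $M(W,\Pi)$ has a $G$-invariant Einstein metric.
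\end{Corollary}

\begin{Remark}\upshape
Outside the Clifford case nondegeneracy does not imply (c). Let $\mf l=\mf{so}(V)$, $Z=V$ and $W=\wedge^jV\oplus\wedge^{j+1}V$ with $0\leq j<n$. Let $\Pi$ vanish on each summand and pair the two summands by contraction. Then $\Pi$ is nondegenerate. Each summand $A$ satisfies $A^\Pi=A$, so (c) forces $\binom nj=\binom n{j+1}$, that is, $n=2j+1$. Conversely, for the standard adapted scalar products $T$ equals $n-j$ on the first summand and $j+1$ on the second. For $n=2j+1$ it is scalar, and the argument at the end of Step 3 applies. Thus this space has an invariant Einstein metric exactly when $n=2j+1$.
\end{Remark}

\end{document}
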